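# Algebraic exponentiation, normalizers, and the recognition of categories of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every locally algebraically cartesian closed (LACC) semi-abelian category embeds fully in the category of group objects in its own category of cogroups. For a semi-abelian variety, three conditions are equivalent: it is LACC and has normalizers; it is LACC and action representable; it is the category of all groups in an algebraically cartesian closed category. We also construct a LACC semi-abelian variety that does not have normalizers and is not even weakly action representable. This settles, in the negative, the open problem of whether LACC implies (weak) action representability.

## 1. Introduction

Write $\mathrm{Pt}_B(\mathcal C)$ for the category of *points* over $B$, that is, split epimorphisms onto $B$ with a chosen section. A finitely complete category is *locally algebraically cartesian closed* (LACC) if every pullback functor $\mathrm{Pt}_B\to\mathrm{Pt}_A$ has a right adjoint. It is *algebraically cartesian closed* (ACC) if this holds when $B$ is terminal [G1, BG1]. Finitely complete cartesian closed categories are ACC. A semi-abelian category is LACC if and only if every kernel functor $\mathrm{Pt}_B(\mathcal C)\to\mathcal C$ has a right adjoint [G1].

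A semi-abelian category is *action representable* if each functor $\mathrm{SplExt}(-,X)$ is representable [BJK1]. It is *weakly action representable* if each of these functors embeds in a representable one [J]. It *has normalizers* if for every subobject $K\le B$ there is a largest subobject of $B$ containing $K$ as a normal subobject [G3, BG2].

### What was known

For finitely complete cartesian closed $\mathcal E$, the category $\mathrm{Grp}(\mathcal E)$ is LACC [G1], is action representable [BJK1], and has normalizers [BG2]. Separate arguments give the same for Lie algebras over a commutative ring [G2, BJK1, BG2]. The known LACC semi-abelian categories were abelian categories, internal groups and internal Lie algebras; see the list in [DGV].

Converse results were available for restricted classes. Among varieties of non-associative algebras over an infinite field of characteristic $\ne2$, both LACC [GV2] and action representability [GTVV] single out Lie algebras and abelian algebras.

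In general, normalizers imply action accessibility and a fibrewise form of ACC [BG2]. Bourn [Bo] showed that their existence is equivalent to an extremal decomposition property of the fibration of points. Gray showed that the arrow category of $\mathcal C$ is action representable exactly when $\mathcal C$ is action representable and has normalizers [G3, G5]. Whether LACC implies action representability, or at least weak action representability, is stated as an open problem in [DMV].

### Results

Let $\mathrm{CoGrp}(\mathcal C)$ be the category of cogroups in $\mathcal C$.

**Theorem A (representation).** *Let $\mathcal C$ be a LACC semi-abelian category and let $\mathcal E=\mathrm{CoGrp}(\mathcal C)$.*

1. *The kernel of the codiagonal $X+X\to X$ is the cofree cogroup on $X$. This defines a fully faithful, limit-preserving functor $U:\mathcal C\to\mathrm{Grp}(\mathcal E)$ whose image is closed under semidirect products and wreath products.*
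2. *If $\mathcal C$ is locally presentable, then $\mathcal E$ is locally presentable and ACC.*

*Consequently, a locally presentable semi-abelian category is LACC if and only if it is equivalent to a full subcategory, closed under finite limits and wreath products, of the groups in a finitely complete ACC category.*

**Theorem B (recognition).** *Let $\mathcal C$ be a locally presentable semi-abelian category in which filtered colimits commute with finite limits, for example a semi-abelian variety. The following are equivalent:*

- *(a) $\mathcal C$ is LACC and has normalizers;*
- *(b) $\mathcal C$ is LACC and action representable;*
- *(c) $\mathcal C\simeq\mathrm{Grp}(\mathcal E)$ for some finitely complete ACC category $\mathcal E$.*

*When they hold, $U:\mathcal C\to\mathrm{Grp}(\mathrm{CoGrp}(\mathcal C))$ is an equivalence. The implication (b)⇒(a) holds in every semi-abelian category.*

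**Theorem C (counterexample).** *For each prime $p$ there is a finitary single-sorted semi-abelian variety $\mathcal V_p$ that is LACC, is not weakly action representable, and does not have normalizers.*

Thus, among LACC varieties, Bourn's decomposition property characterizes the categories of groups, and it is not automatic. Theorem B also shows that Lie algebras over any commutative ring are exactly the groups in an ACC category, with no assumption on characteristic or flatness.

One cannot replace "ACC" by "cartesian closed" in (c). If $\mathcal E$ is cartesian closed and $\mathrm{Grp}(\mathcal E)$ is abelian, then each group $G$ acts trivially on $G^G$, which forces $G=1$.

We use the basic theory of semi-abelian categories [BB] freely. Section 7, which proves Theorem C, is independent of Sections 2–6.

## 2. Groups in an ACC category

Let $\mathcal E$ be a pointed category. An *element* of $T$ is a morphism $N\to T$, and $N$ is its *stage*. The zero element is written $1$. Formulas involving elements are read through the Yoneda embedding, so "for all $x$" allows any change of stage. A *group* in $\mathcal E$ is an object whose sets of elements carry group structures natural in the stage.

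An *$N$-family of maps* $S\to T$ is a morphism $N\times S\to T$, written $(n,s)\mapsto\varphi_n(s)$. It is *based at* $f:S\to T$ if $\varphi_1=f$. We do not require $\varphi_n(1)=1$.

Suppose that $\mathcal E$ is finitely complete and ACC. Then the functor $N\mapsto(N\times S\to S)$ from $\mathcal E$ to $\mathrm{Pt}_S(\mathcal E)$ has a right adjoint. Apply it to the point $T\times S\to S$ with section $(f,\mathrm{id})$. The result is an object $[S,T]_f$ representing the families based at $f$.

Finite limits of such objects give the group $\mathrm{Sym}(T)$, which represents families of permutations of $T$ based at the identity. For a group $X$ we similarly obtain $\mathrm{Aut}(X)$. For a group $Y$, write $[S,Y]$ for the group of families based at the trivial map. The *wreath product* of groups is
$$Y\wr B=[B,Y]\rtimes B,\qquad (b\cdot h)(x)=h(xb).$$

If $\mathcal E$ is not pointed, we replace it by $1/\mathcal E$. This changes neither the groups nor the relevant categories of points.

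**Proposition 2.1.** *If $\mathcal E$ is finitely complete and ACC, then split extensions in $\mathrm{Grp}(\mathcal E)$ are representable, and $Y\mapsto Y\wr B$ is right adjoint to the kernel functor on points over $B$.*

*Proof.* By the Yoneda lemma, points over $B$ correspond to groups $X$ with an action of $B$ by automorphisms. Such an action is a multiplicative $B$-family of automorphisms based at the identity, that is, a homomorphism $B\to\mathrm{Aut}(X)$. Given a homomorphism $u:X\to Y$, the formula $x\mapsto(b\mapsto u(b\cdot x))$ defines the unique equivariant homomorphism $X\to[B,Y]$ whose composite with evaluation at $1$ is $u$. ∎

This proves (c)⇒(b) in Theorem B, and the "if" part of the last sentence of Theorem A.

## 3. Cofree cogroups

In Sections 3–6, $\mathcal C$ is a LACC semi-abelian category and $\mathcal E=\mathrm{CoGrp}(\mathcal C)$. Let $F:\mathcal E\to\mathcal C$ be the forgetful functor. Thus a cogroup $N$ is an object $FN$ with group structures on the sets $\mathcal C(FN,Y)$, natural in $Y$. The category $\mathcal E$ is pointed.

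Kernel functors are left adjoints, so they preserve coproducts. For points $A\to B$ and $A'\to B$ this says
$$\ker(A+_BA'\to B)=\ker(A\to B)+\ker(A'\to B),\tag{K}$$
where the pushout is taken along the sections.

Put $QX=\ker(\nabla:X+X\to X)$. For $f,g:X\to Y$, let $f/g:QX\to Y$ be the restriction of $[f,g]$. This is the approximate difference of Bourn and Z. Janelidze [BJ]. Put $\varepsilon=\mathrm{id}/0:QX\to X$.

**Lemma 3.1.** *$QX$ carries a cogroup structure $UX$ for which $(f/g)\cdot(g/h)=f/h$.*

*Proof.* Let $Q_n$ be the kernel of the codiagonal on $n+1$ copies of $X$, with injections $\iota_0,\dots,\iota_n$. Let $\delta_{ij}=\iota_i/\iota_j:QX\to Q_n$. The coproduct of the copies $0,\dots,n$ is obtained by gluing that of $0,\dots,n-1$ to that of $n-1,n$ along the copy $n-1$. By (K) and induction, $Q_n$ is the coproduct of $n$ copies of $QX$, with injections $\delta_{01},\dots,\delta_{n-1,n}$.

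For $a,b:QX\to Y$, define $a\cdot b=w\delta_{02}$, where $w:Q_2\to Y$ is determined by $w\delta_{01}=a$ and $w\delta_{12}=b$. This product is natural in $Y$. The morphism $Q_2\to Q_n$ induced by $(0,1,2)\mapsto(i,j,k)$ shows that $\delta_{ij}\cdot\delta_{jk}=\delta_{ik}$ for all indices. Also $\delta_{ii}=0$.

Every triple in $\mathcal C(QX,Y)$ has the form $(w\delta_{01},w\delta_{12},w\delta_{23})$ for some $w:Q_3\to Y$, so the group axioms follow. The stated identity is the case where $w$ is the restriction of $[f,g,h]$ to $Q_2$. ∎

**Lemma 3.2.** *$U$ is right adjoint to $F$, with counit $\varepsilon$.*

*Proof.* Let $x:FN\to X$. The morphism $(\iota_0x)\cdot(\iota_1x)^{-1}:FN\to X+X$ is killed by $\nabla$. It therefore defines $x^\sharp:FN\to QX$, and
$$(f/g)x^\sharp=(fx)\cdot(gx)^{-1}.\tag{1}$$
In particular $\varepsilon x^\sharp=x$. Computing in $X+X+X$ gives $\delta_{02}x^\sharp=(\delta_{01}x^\sharp)\cdot(\delta_{12}x^\sharp)$, so $x^\sharp$ is a morphism of cogroups.

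By Lemma 3.1, the inclusion $\iota_0/\iota_1:QX\to X+X$ equals $(\iota_0\varepsilon)\cdot(\iota_1\varepsilon)^{-1}$. Hence every cogroup morphism $y:N\to UX$ equals $(\varepsilon\,Fy)^\sharp$. ∎

Let $\eta$ be the unit. Since $\mathcal E(N,UX)=\mathcal C(FN,X)$ is a group naturally in $N$, we obtain a limit-preserving functor $U:\mathcal C\to\mathrm{Grp}(\mathcal E)$. By an *element of $X$* we mean an element of $UX$.

For $\mathcal C=\mathrm{Grp}$, Kan's theorem [K] identifies $\mathcal E$ with pointed sets and $UX$ with the underlying pointed set. For abelian $\mathcal C$ we have $\mathcal E=\mathcal C$.

**Lemma 3.3.** *The counit is a regular epimorphism. Hence $U$ is faithful, and a subobject of $X$ containing all elements of $X$ equals $X$.*

*Proof.* The morphism $([\mathrm{id},0],\nabla):X+X\to X\times X$ restricts on the two summands to the diagonal and to $(0,\mathrm{id})$. By protomodularity it is a regular epimorphism. Its pullback along $(\mathrm{id},0)$ is $\varepsilon$. Finally, $\varepsilon$ is itself an element of $X$, at stage $UX$. ∎

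Call a pair $d_0,d_1:M\to M'$ in $\mathcal E$ *$F$-split* if there is $t:FM'\to FM$ with
$$t\,Fd_0=\mathrm{id},\qquad Fd_0\,t\,Fd_1=Fd_1\,t\,Fd_1.\tag{2}$$
Then $Fd_0,Fd_1$ have a split equalizer, namely the image of the idempotent $t\,Fd_1$. The functors $X\mapsto X+\dots+X$ preserve split equalizers. So the cogroup structure restricts to this equalizer and makes it the equalizer in $\mathcal E$.

By Beck's theorem, $F$ is comonadic. In particular, each $\eta_N$ is the equalizer of the $F$-split pair
$$d_0=\eta_{UFN},\quad d_1=UF\eta_N\ :\ UFN\to UFUFN.\tag{3}$$

## 4. The exponential law and the embedding

For a point over $B$ with section $s$ and kernel $X$, elements of $B$ act on elements of $X$ by $b\cdot x=s(b)xs(b)^{-1}$.

Let $R_B$ be the right adjoint of the kernel functor. Denote the section of $R_BY$ by $\sigma$, its kernel by $Y^B$, and the counit by $e:Y^B\to Y$. The functor $(-)^B$ is right adjoint to
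$$X\mapsto B\flat X=\ker([\mathrm{id},0]:B+X\to B).$$

For elements $h$ of $Y^B$ and $b$ of $B$, *define* $h(b)=e(b\cdot h)$. Then $(hh')(b)=h(b)h'(b)$ and $(b\cdot h)(x)=h(xb)$. If a point has kernel $X$, the transpose of $u:X\to Y$ sends $x\in X$ to an element $h\in Y^B$ with
$$h(b)=u(b\cdot x).\tag{4}$$

Let $D_B$ be the point $\nabla:B+B\to B$, with the second injection as section. A morphism $\varphi:UB\to UY$ corresponds to a morphism $\widehat\varphi:QB\to Y$, and hence to a morphism of points $[t_\varphi,\sigma]:D_B\to R_BY$. Here $t_\varphi$ is another section of $R_BY$, and $\widehat\varphi=e\circ(t_\varphi/\sigma)$.

Put $c_\varphi(b)=t_\varphi(b)\sigma(b)^{-1}\in Y^B$. By (1), $e(c_\varphi(b))=\varphi(b)$. Applying $e$ to the identity $c_\varphi(xb)=c_\varphi(x)\,(x\cdot c_\varphi(b))$ gives
$$c_\varphi(b)(x)=\varphi(x)^{-1}\varphi(xb).\tag{5}$$

**Proposition 4.1 (exponential law).** *For $B\in\mathcal C$ and $N\in\mathcal E$, the product $UB\times N$ exists. Every morphism $\varphi:UB\times N\to UY$ has a unique expression*
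$$\varphi(b,n)=\psi(b)\,h(n)(b),\qquad \psi:UB\to UY,\quad h:N\to U(Y^B).\tag{6}$$
*Consequently $F(UB\times N)\cong QB+B\flat FN$ naturally in $N$, and $F(UB\times\eta_N)$ is a split monomorphism.*

*Proof.* First let $N=US$. Put $G=B\times S$, with inclusion $i:B\to G$. Subscripts $0,1$ will refer to the two summands of $G+G$. We have
$$G_0+G_1=G_0+_{S_0}(S_0+G_1),\qquad S_0+G_1=(S_0+S_1)+_{S_1}G_1 .$$
Two applications of (K) over $S$ give
$$\ker(G+G\to G\to S)=B_0+QS+B_1.$$
This kernel is the total object of the point $i^*D_G$. Its projection to $B$ is $[\mathrm{id},0,\mathrm{id}]$ and its section is $B_1$. Thus $i^*D_G$ is the coproduct of the points $D_B$ and $B+QS\to B$. Applying (K) over $B$ gives
$$QG=QB+B\flat QS.$$
Restricting $\widehat\varphi$ to the two summands, and transposing the second restriction, is therefore a bijection $\varphi\mapsto(\psi,h)$. Clearly $\psi(b)=\varphi(b,1)$.

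To compute $h$, let $\rho:i^*R_GY\to R_BY$ be the transpose of $e:Y^G\to Y$. The restriction of $\widehat\varphi$ to $B\flat QS$ has transpose
$$B+QS\longrightarrow i^*D_G\longrightarrow i^*R_GY\xrightarrow{\ \rho\ }R_BY.$$
Hence $h(s)=\rho(c_\varphi(1,s))$. By (4) and (5),
$$h(s)(b)=c_\varphi(1,s)(b,1)=\varphi(b,1)^{-1}\varphi(b,s).$$
So (6) is the inverse bijection.

Formula (6) is natural in $Y$ and in all morphisms of $\mathcal E$ in the variable $N$. Therefore the isomorphism $F(UB\times N)\cong QB+B\flat FN$ is natural on the full subcategory of cofree cogroups.

For arbitrary $N$, take the product of the pair (3) with $UB$. By this naturality the resulting pair is $F$-split, with underlying equalizer $QB+B\flat FN$. Its equalizer in $\mathcal E$ is the product $UB\times N$. Applying $\mathcal C(-,Y)$ to the split equalizers shows that both the set of pairs $(\psi,h)$ and the set of morphisms $\varphi$ are coequalizers of the corresponding sets for the two cofree objects in (3). So (6) is bijective for $N$ as well. ∎

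Thus elements of $Y^B$ are exactly the families $UB\to UY$ based at the trivial map. In other words, $U(Y^B)=[UB,UY]$, and $U$ sends $R_BY$ to the wreath product.

**Proposition 4.2.** *The functor $U:\mathcal C\to\mathrm{Grp}(\mathcal E)$ is fully faithful. Every action of $UB$ on $UX$ by automorphisms comes from a point in $\mathcal C$ with kernel $X$.*

*Proof.* Let $m$ be the unit from the trivial point $Y\times B\to B$ to $R_BY$. On kernels it sends $y$ to the constant function $y$, by (4), and it is split there by $e$. So $m$ is a monomorphism.

If $\varphi:UB\to UY$ is a homomorphism, then (5) and Proposition 4.1 show that $c_\varphi(b)$ is the constant function $\varphi(b)$. Hence $t_\varphi(b)=m(\varphi(b),b)$. By Lemma 3.3, $t_\varphi$ factors through $m$. The first component of this factorization is a morphism $B\to Y$ inducing $\varphi$.

Now suppose that $UB$ acts on $UX$ by automorphisms. The formula $j(x)(b)=b\cdot x$ defines a homomorphism, hence a morphism $j:X\to X^B$, with $ej=\mathrm{id}$. Consider the two morphisms of points $R_BX\rightrightarrows R_B(X^B)$ transposed to $je$ and to $\mathrm{id}_{X^B}$. By (4), the kernel of their equalizer consists of those $h$ for which $j(h(b))=b\cdot h$ for all $b$.

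Taking $b=1$ gives $h=j(h(1))$. Conversely, every $j(x)$ satisfies the condition, since $b\cdot j(x)=j(b\cdot x)$. So the equalizer has kernel $X$ and induces the given action. ∎

This proves Theorem A(1).

**From now on we omit $U$** and regard $\mathcal C$ as a full subcategory of $\mathrm{Grp}(\mathcal E)$. A *map* is a morphism of $\mathcal E$, and a *subobject* means a subobject in $\mathcal C$. For $T\in\mathcal E$, the map $\eta:T\to FT$ is universal among maps from $T$ to groups in $\mathcal C$. For $X\in\mathcal C$ we have $FX=QX$.

A subobject $H\le B$ whose elements form a normal subgroup is a kernel in $\mathcal C$. Indeed, $H\rtimes B\to B\times B$, $(h,b)\mapsto(hb,b)$, is a reflexive relation in the exact Mal'tsev category $\mathcal C$, hence a kernel pair.

**Lemma 4.3 (stabilizers).** *Let $B,S\in\mathcal C$ and $T\in\mathcal E$. Suppose that $B$ acts on $S$ and $T$ by permutations, and let $f:S\to T$ be a map. The elements $b$ satisfying $f(b\cdot s)=b\cdot f(s)$ for all $s$ are the elements of a subobject of $B$.*

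*In particular, if $B=FN$ and $f$ commutes with every $\eta(n)$, then $f$ is equivariant.*

*Proof.* Define $\varphi:B\times S\to FT$ by $\varphi(x,s)=\eta(x\cdot f(x^{-1}\cdot s))$. Since $\eta_T$ is monic, $b$ commutes with $f$ exactly when $\varphi(xb,s)=\varphi(x,s)$ for all $x,s$. By (5) and Proposition 4.1, this is equivalent to $t_\varphi(b,1)=\sigma(b,1)$. That equation defines an equalizer in $\mathcal C$.

For the last assertion, the element $\eta:N\to FN$ corresponds to $\mathrm{id}_{FN}$, so it lies in no proper subobject. ∎

**Proof of (b)⇒(a) in Theorem B.** Let $i:K\to B$ be a monomorphism, and let $[K]$ classify actions on $K$. Let $[K]\times B$ act on $K$ through the first factor, and on $B$ by conjugation through the second. Let $H\le[K]\times B$ be the stabilizer of $i$.

The kernel of $H\to B$ is a subobject of $[K]$ acting trivially on $K$. Its inclusion classifies the trivial action, so it is zero. Hence $H\le B$.

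If $K$ is normal in $A\le B$, conjugation gives $A\to[K]$, and the resulting morphism $A\to[K]\times B$ lands in $H$. So $A\le H$, and in particular $K\le H$. By definition $H$ conjugates $K$ into itself. Thus $H$ is the normalizer of $K$. ∎

## 5. The category of cogroups is ACC

**Proposition 5.1.** *If $\mathcal C$ is locally presentable, then $\mathcal E$ is locally presentable and ACC. For $M,N\in\mathcal E$, the morphism $F(N\times\eta_M)$ has a retraction natural in $N$.*

*Proof.* The comonad $Q$ is accessible, being built from a finite coproduct and a finite limit. So its category of coalgebras $\mathcal E$ is locally presentable [AR].

*Step 1.* Let $A,A'\in\mathcal C$ and let $g:FA\to FA'$ be a homomorphism. We construct homomorphisms
$$g_N:F(N\times A)\to F(N\times A')$$
that are natural in $N\in\mathcal E$, functorial in $g$, and satisfy $(Fv)_N=F(N\times v)$ for every map $v:A\to A'$. By the Yoneda lemma it suffices to construct the corresponding operators
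$$g^*:\mathcal E(N\times A',Y)\to\mathcal E(N\times A,Y),$$
naturally in $Y\in\mathcal C$.

If $N=S$ lies in $\mathcal C$, Proposition 4.1 gives
$$\mathcal E(S\times A',Y)\cong\mathcal E(S,Y)\times\mathcal C(FA',Y^S).$$
Put $g^*(\psi,h)=(\psi,hg)$. A map $u:S'\to S$ acts on these pairs by $(\psi,h)\mapsto(\psi u,Y^uh)$, where precomposition $Y^u:Y^S\to Y^{S'}$ is a homomorphism. So $g^*$ is natural for all such maps $u$. The other required properties are immediate in this case.

Now use Proposition 4.1 in the other variable. It shows that $N\mapsto\mathcal E(N\times A',Y)$ is a disjoint union of copies of the functor represented by $Y^{A'}$, which is an object of $\mathcal C$. By the Yoneda lemma, $g^*$ extends uniquely to a natural transformation on all of $\mathcal E$. By uniqueness, the extension keeps the required properties.

*Step 2.* Let $d_0,d_1$ be the pair (3) for $M$, and choose $t$ satisfying (2). By Step 1, the morphisms $F(N\times d_0)$, $F(N\times d_1)$ and $t_N$ also satisfy (2). Hence $F$ preserves the equalizer $N\times\eta_M$, and $F(N\times M)$ is the image of the natural idempotent $t_N\,F(N\times d_1)$. This gives the retraction.

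*Step 3.* Put $A=FM$. By Step 2 and Proposition 4.1, the functor $N\mapsto F(N\times M)$ is a retract of $N\mapsto QA+A\flat FN$. The latter preserves connected colimits, because $F$ and $A\flat(-)$ are left adjoints. Hence so does the former. Since $F$ creates colimits, $-\times M$ preserves connected colimits.

Connected colimits in $\mathrm{Pt}_M(\mathcal E)$ are computed in $\mathcal E$. So $N\mapsto(N\times M\to M)$ preserves connected colimits. It also preserves the initial object, and hence all colimits. By the adjoint functor theorem it has a right adjoint. ∎

This completes the proof of Theorem A.

## 6. Normalizers force the embedding to be an equivalence

In this section $\mathcal C$ is also locally presentable. The remaining difficulty is that $FN$ is known to be free only with respect to groups in $\mathcal C$. Call a map $\alpha:N\to G$, with $G\in\mathrm{Grp}(\mathcal E)$, *integrable* if it extends along $\eta$ to a homomorphism $FN\to G$.

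### Reduction to automorphisms

**Lemma 6.1.** *Let $T\in\mathcal E$ and $Y\in\mathcal C$. Every $N$-family of maps $\varphi_n:T\to Y$ with $\varphi_n(1)=1$ extends uniquely to an $N$-family of homomorphisms $FT\to Y$.*

*Proof.* By Proposition 5.1, $\varphi$ extends to a map $FN\times T\to Y$. Write this extension as $\psi(s)\,h(x)(s)$, using (6). Then $\psi(\eta n)=\varphi_n(1)=1$. Extend $h:T\to Y^{FN}$ to a homomorphism on $FT$ and evaluate at $\eta n$. This proves existence.

Two extensions give homomorphisms $\beta,\gamma:FT\to[N,Y]$ that agree on $T$. Let $FT$ act on $[N,Y]$ by $x\cdot k=\beta(x)k\gamma(x)^{-1}$. By Lemma 4.3 with $S=0$, this action fixes $1$. Hence $\beta=\gamma$. ∎

For a family $\alpha$ of permutations of $T$, Lemma 6.1 defines a family $\alpha_*$ of endomorphisms of $FT$, and a family $\alpha^+$ of maps of $FT$, by
$$\alpha_*(\eta x)=\eta(\alpha1)^{-1}\eta(\alpha x),\qquad \alpha^+(y)=\eta(\alpha1)\,\alpha_*(y).$$
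Thus $\alpha^+\eta=\eta\alpha$. By uniqueness, both constructions preserve identities and composition and are natural in the stage. They give homomorphisms $\mathrm{Sym}(T)\to\mathrm{Aut}(FT)$ and $\mathrm{Sym}(T)\to\mathrm{Sym}(FT)$.

**Lemma 6.2.** *Let $\alpha:N\to\mathrm{Sym}(T)$. If $\alpha_*:N\to\mathrm{Aut}(FT)$ is integrable, then so is $\alpha$.*

*Proof.* By hypothesis $FN$ acts on $FT$ by automorphisms. The group $FT\rtimes FN$ lies in $\mathcal C$, and it acts on $FT$ by $(a,b)\cdot y=a\,(b\cdot y)$. The map $n\mapsto(\eta(\alpha_n1),\eta n)$ extends to a homomorphism $FN\to FT\rtimes FN$. We obtain a new action of $FN$ on $FT$, by permutations, in which $\eta n$ acts as $\alpha_n^+$. Applying $(-)^+$ to it gives an action on $FFT$.

The object $T$ is the equalizer of $\eta_{FT},F\eta_T:FT\to FFT$. The first map is equivariant by construction. For the second, the families $F\eta_T\circ\alpha_n^+$ and $\alpha_n^{++}\circ F\eta_T$ are left translates of families of homomorphisms, and both send $\eta x$ to $\eta\eta(\alpha_nx)$. By Lemma 6.1 they coincide. By Lemma 4.3, $F\eta_T$ is equivariant.

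The action therefore restricts to $T$, where it extends $\alpha$. ∎

### The use of normalizers

**Lemma 6.3.** *Suppose that $\mathcal C$ has normalizers. Let $S,X\in\mathcal C$, and let $FS$ act on $X$ by automorphisms. If a subobject $K\le X$ is stable under $\eta(s)^{\pm1}$ for all $s\in S$, then it is stable under $FS$.*

*Proof.* The group $FS\wr S$ acts on $X^S$ by automorphisms, through the formula
$$(h\sigma(b)\cdot f)(x)=h(x)\cdot f(xb).$$
Let $S+S$ act through $[t_\eta,\sigma]:S+S\to FS\wr S$. By (5), an element $b$ of the first or second copy of $S$ sends $f$, respectively, to
$$x\mapsto\eta(x)^{-1}\eta(xb)\cdot f(xb)\qquad\text{or}\qquad x\mapsto f(xb).$$
Both copies preserve $K^S$. The normalizer of $K^S$ in $X^S\rtimes(S+S)$ therefore contains both copies of $S$, and hence contains $S+S$.

An element $u$ of $FS=QS\le S+S$ maps to an element $h\in(FS)^S$ with $h(1)=u$, because $e\circ(t_\eta/\sigma)=\widehat\eta=\mathrm{id}$. Apply $u$ to the constant function with value $k\in K$, and evaluate at $1$. This gives $u\cdot k\in K$. ∎

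**Proposition 6.4.** *Suppose that $\mathcal C$ has normalizers and that filtered colimits commute with finite limits in $\mathcal C$. Then for $Y\in\mathcal C$, every map $\alpha:N\to\mathrm{Aut}(Y)$ is integrable.*

The proof writes $\alpha\times\alpha^{-1}$ as a product of shears, as in Whitehead's lemma. Delayed versions of the shears act on sequences and lie in an iterated wreath product, where integrability is automatic. Normalizers then let us pass to a subquotient.

*Proof.* *Step 1: shears.* Put $S=FN$ and $P=Y\times Y$. By Proposition 4.1, the families $\alpha$ and $\alpha^{-1}$ extend to $S$-families of maps $a_s,a'_s:Y\to Y$. These need not be invertible or multiplicative. Nevertheless,
$$\lambda_s(x,y)=(x,\,a_s(x)y),\qquad \mu_s(x,y)=(a'_s(y)^{-1}x,\,y),\qquad \nu_s(x,y)=(x,\,y\,a_s(x))$$
are families of permutations of $P$. Put $\Theta_s=\nu_s\mu_s\lambda_s$ and $W_s=\Theta_1^{-1}\Theta_s$. Direct calculation gives
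$$\Theta_{\eta n}(x,y)=\bigl(\alpha_n^{-1}(y)^{-1},\,\alpha_n(x)\bigr),\qquad \Theta_1(x,y)=(y^{-1},x).$$
Hence $W:S\to\mathrm{Sym}(P)$ satisfies
$$W_{\eta n}=\alpha_n\times\alpha_n^{-1}.\tag{7}$$

*Step 2: delayed shears.* Let $Z=\prod_{k\ge0}P$, and let $P\times P$ act on $P$ by $(u,v)\cdot z=uzv^{-1}$. At any stage, consider sequences $w=(w_k)_{k\geq 0}$ of families of maps $w_k:P^k\to P\times P$. They act on $Z$, and form a group, by the usual formulas for an iterated wreath product:
$$(wz)_k=w_k(z_{<k})\cdot z_k,\qquad (ww')_k(z_{<k})=w_k\bigl((w'z)_{<k}\bigr)\,w'_k(z_{<k}).$$
The sequences in which every $w_k$ is based at the trivial map are the elements of
$$\Gamma=\varprojlim\Gamma_k,\qquad \Gamma_0=0,\qquad \Gamma_{k+1}=(P\times P)^{P^k}\rtimes\Gamma_k.$$
By Propositions 4.1 and 4.2, and since $U$ preserves limits, $\Gamma$ lies in $\mathcal C$.

Define delayed shears $\tilde\lambda_s,\tilde\mu_s,\tilde\nu_s$ as follows. They fix $z_0$, and for $k\ge1$ they replace $z_k=(x_k,y_k)$, respectively, by
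$$(x_k,\,a_s(x_{k-1})y_k),\qquad (a'_s(y_{k-1})^{-1}x_k,\,y_k),\qquad (x_k,\,y_k\,a_s(x_{k-1})).$$
Each is given by a sequence $w$ as above. Form $\tilde\Theta_s=\tilde\nu_s\tilde\mu_s\tilde\lambda_s$ and $\tilde W_s=\tilde\Theta_1^{-1}\tilde\Theta_s$ in the group of such sequences.

Since $\tilde W_1$ is trivial, $\tilde W$ is a map $S\to\Gamma$. It extends to a homomorphism $FS\to\Gamma$. Thus $FS$ acts on $Z$. It therefore acts on $FZ$ by automorphisms, with $\eta s$ acting as $(\tilde W_s)_*$.

*Step 3: eventually constant sequences.* Let $Z_m\le Z$ consist of the sequences that are constant from index $m$ on. It is a retract of $Z$, so $FZ_m\to FZ$ is a split monomorphism. By the hypothesis on filtered colimits,
$$K=\varinjlim FZ_m$$
is a subobject of $FZ$. The eventual-value maps $\ell:Z_m\to P$ induce a homomorphism $\pi:K\to FP$. It is a split epimorphism, because $Z_0\cong P$.

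The inverse of a delayed shear is obtained by inverting its multiplier. So each delayed shear, and its inverse, maps $Z_m$ into $Z_{m+1}$ and acts on eventual values by the corresponding undelayed map. Hence $\tilde W_s^{\pm1}$ maps $Z_m$ into $Z_{m+6}$, and $\ell\,\tilde W_s^{\pm1}=W_s^{\pm1}\ell$.

Fix a sign. Regard $(\tilde W^{\pm1})_*$ and $(W^{\pm1})_*$ as homomorphisms $\tilde\omega:FZ\to(FZ)^S$ and $\omega:FP\to(FP)^S$. For $z\in Z_m$,
$$\tilde\omega(\eta z)(s)=\eta(\tilde W_s^{\pm1}1)^{-1}\,\eta(\tilde W_s^{\pm1}z).$$
This lies in $FZ_{m+6}$, and $\pi$ sends it to $\omega(\pi\eta z)(s)$. By the universal properties of $FZ_m$ and of the colimit, $\tilde\omega$ restricts to a homomorphism $K\to K^S$ with $\pi^S\tilde\omega=\omega\pi$.

So $K$ and $\ker\pi$ are stable under all $\eta(s)^{\pm1}$. By Lemma 6.3 they are stable under $FS$. As $\pi$ is split, $FP=K/\ker\pi$ at every stage. The action therefore descends to $FP$, where $\eta s$ acts as $(W_s)_*$.

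*Step 4.* We have shown that $W_*$ is integrable. By Lemma 6.2, so is $W$. Restricting along $F\eta_N:FN\to FS$ and using (7), we get an action of $FN$ on $P$ in which $\eta n$ acts as $\alpha_n\times\alpha_n^{-1}$.

By Lemma 4.3, this action commutes with the multiplication $P\times P\to P$ and with the idempotent $(x,y)\mapsto(x,1)$. It therefore restricts to an action by automorphisms on $Y\times1$ that extends $\alpha$. ∎

### End of the proof of Theorem B

**Lemma 6.5.** *A regular epimorphism $q:B\to X$ of $\mathcal C$ is also the coequalizer in $\mathcal E$ of its kernel pair $p_0,p_1:R\to B$.*

*Proof.* Since $F$ reflects colimits, it suffices to show that $Qq$ is the coequalizer of $Qp_0,Qp_1$. We use two standard facts about semi-abelian categories [BB].

- A morphism of split epimorphisms whose two components are regular epimorphisms induces a regular epimorphism on kernels.
- A regular epimorphism $c$ coequalizing a reflexive pair $u_0,u_1$ is its coequalizer exactly when $u_1:\ker u_0\to\ker c$ is a regular epimorphism.

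The first fact shows that $Qq$ is a regular epimorphism. The second, applied to the coequalizer $q+q$, gives a regular epimorphism $\ker(p_0+p_0)\to\ker(q+q)$. Through the codiagonals, it lies over the isomorphism $\ker p_0\to\ker q$. Its pullback to $\ker Qq$ is therefore the morphism $\ker Qp_0\to\ker Qq$, which is thus a regular epimorphism. Now apply the second fact again. ∎

Assume (a). We show that every $G\in\mathrm{Grp}(\mathcal E)$ is isomorphic to a group in $\mathcal C$.

By Proposition 6.4 and Lemma 6.2, left translation $G\to\mathrm{Sym}(G)$ is integrable. So $B=FG$ acts on $G$ with $\eta(g)\cdot x=gx$. Put $r(b)=b\cdot1$. Then $r\eta=\mathrm{id}_G$.

Let $B$ act on $B\times B$ by left translation in the first coordinate. The map $(x,y)\mapsto r(x)r(y)$ commutes with every $\eta(g)$, so it is equivariant by Lemma 4.3. Taking $x=1$ gives
$$r(b)r(y)=b\cdot r(y)=r(by).$$
Thus $r$ is a homomorphism.

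Its kernel $H$ is the stabilizer of $1\in G$, so it is a subobject of $B$ by Lemma 4.3. The kernel pair $R=H\rtimes B$ of $r$ therefore lies in $\mathcal C$. It is the kernel pair of a regular epimorphism $q:B\to X$ in $\mathcal C$.

In $\mathcal E$, both $q$ and $r$ are coequalizers of $R$: the first by Lemma 6.5, the second because it is a split epimorphism. Hence there is an isomorphism $\theta:G\to X$ with $\theta r=q$. It is a homomorphism, because $r$ is surjective on elements.

So $U$ is an equivalence, and Proposition 5.1 gives (c). The implications (c)⇒(b)⇒(a) were proved in Sections 2 and 4. ∎

## 7. Proof of Theorem C

Let $\mathcal P$ be the category of second countable pro-$p$ groups. It has finite limits and finite colimits, and we write $\sqcup$ for its coproduct. Let $\Phi$ be the free pro-$p$ group on a countably infinite set converging to $1$. We use the following standard facts [RZ]: $\Phi$ is projective, every object of $\mathcal P$ is a quotient of $\Phi$, and $\mathcal P(\Phi,G)$ is the set of sequences in $G$ converging to $1$.

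Let $\mathcal V_p$ be the variety defined by the Lawvere theory whose $n$-ary operations are the elements of $\mathcal P(\Phi,\Phi^{\sqcup n})$. There is a functor
$$h:\mathcal P\to\mathcal V_p,\qquad hG=\mathcal P(\Phi,G),$$
and $h(\Phi^{\sqcup n})$ is the free algebra on $n$ generators.

Concretely, the operations are all natural finitary operations on sequences converging to $1$. They include the termwise group operations, and there is exactly one constant. So $\mathcal V_p$ is a variety of $\Omega$-groups, and hence semi-abelian. Its signature is infinite.

**Lemma 7.1.** *The functor $h$ preserves finite limits and finite colimits.*

*Proof.* It clearly preserves finite limits, and it preserves surjections because $\Phi$ is projective. The image of a reflexive pair $G_1\rightrightarrows G_0$ in $G_0\times G_0$ is a closed congruence, namely the kernel pair of its coequalizer. So $h$ preserves reflexive coequalizers.

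By construction, $h$ preserves finite coproducts of copies of $\Phi$. Every object of $\mathcal P$ is the coequalizer of a reflexive pair $\Phi\sqcup\Phi\rightrightarrows\Phi$, so $h$ preserves all finite coproducts. Finite coproducts and reflexive coequalizers generate all finite colimits. ∎

### $\mathcal V_p$ is LACC

By Gray's criterion ([G1]; see [GV1, Theorem 1.10]), a semi-abelian variety is LACC if and only if
$$B\flat X+B\flat Y\longrightarrow B\flat(X+Y)\tag{8}$$
is an isomorphism for all $B,X,Y$.

The underlying set of $B\flat X$ is a natural retract of that of $B+X$. The retraction is $a\mapsto a\,\bar a^{-1}$, where $\bar a\in B$ is the image of $a$. Sifted colimits of algebras are computed on underlying sets, so both sides of (8) preserve sifted colimits in each variable. Every algebra is a sifted colimit of finitely generated free algebras [ARV]. By Lemma 7.1, it therefore suffices to prove that (8) is invertible in $\mathcal P$.

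Call a pro-$p$ group with a continuous action of $B$ by automorphisms a *$B$-group*. Its semidirect product with $B$ is again pro-$p$. Hence $B\flat X$ is the free $B$-group on $X$, and $B\flat(X\sqcup Y)$ is the coproduct of $B\flat X$ and $B\flat Y$ as $B$-groups.

It remains to see that the coproduct of $B$-groups $M,M'$ is $M\sqcup M'$. This amounts to showing that the induced action of $B$ on $M\sqcup M'$ is continuous. Write $M=\varprojlim M_i$ and $M'=\varprojlim M'_j$ as inverse limits of finite quotient $B$-groups. Then $M\sqcup M'=\varprojlim(M_i\sqcup M'_j)$, since both sides have the same morphisms to finite $p$-groups. On each $M_i\sqcup M'_j$, the group $B$ acts by continuous automorphisms, and an open subgroup acts trivially. So the action on the limit is continuous. ∎

### $\mathcal V_p$ is not weakly action representable

We use an amalgamation obstruction of the kind introduced by Gray [G4]. Let $X=\mathbb F_p^3$, and embed $D\rtimes\mathrm{SL}_2(\mathbb F_p)$, with $D=\mathbb F_p^2$, in $\mathrm{GL}(X)$ as a group of affine matrices. Let $C_1,C_2\le\mathrm{SL}_2(\mathbb F_p)$ be the upper and lower unitriangular subgroups, and put $P_i=D\rtimes C_i$. The groups $X\rtimes P_i$ are finite $p$-groups.

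Suppose that $\tau:\mathrm{SplExt}(-,hX)\to\mathcal V_p(-,T)$ is a natural injection. The split extensions $h(X\rtimes P_i)$ give morphisms $hP_i\to T$ with a common restriction $f:hD\to T$.

By naturality, $\tau$ sends trivial extensions to $0$. By injectivity, the extension $h(X\rtimes D)$ becomes trivial over $\ker f$. But the underlying group of $hD$ acts faithfully on that of $hX$, so $\ker f=0$.

Thus $hD$ embeds in $hP_1+_{hD}hP_2$. By Lemma 7.1, $D$ embeds in the pro-$p$ pushout $\Pi=P_1\sqcup_DP_2$. It is normal there, since both $P_i$ normalize it. Conjugation gives a continuous homomorphism $\Pi\to\mathrm{GL}(D)$ whose image contains $\langle C_1,C_2\rangle=\mathrm{SL}_2(\mathbb F_p)$. This is not a $p$-group, which is a contradiction. ∎

### $\mathcal V_p$ does not have normalizers

This follows from Theorem B, but there is also a direct example. Let $G=A_1\sqcup A_2$, with each $A_i$ cyclic of order $p$. The abstract subgroup $\Lambda$ generated by $A_1$ and $A_2$ is countable, whereas the infinite profinite group $G$ is not. Let $M=\mathbb F_p[[G]]$. Let $K\le hM$ be the directed union of the subalgebras $hV$, where $V$ ranges over the finite subspaces of $\mathbb F_p[\Lambda]$.

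For each $i$ the $A_i$-stable subspaces $V$ are cofinal, so $K$ is normal in the union of the corresponding subalgebras $h(V\rtimes A_i)$. A normalizer of $K$ in $h(M\rtimes G)$ would therefore contain $hA_1+hA_2=hG$.

However, for $g\in G\setminus\Lambda$, the sequence $(g,1,1,\dots)\in hG$ conjugates $(1_G,0,0,\dots)\in K$ to $(g,0,0,\dots)\notin K$. So $K$ has no normalizer. This completes the proof of Theorem C. ∎
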